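# Uniquely transitive abelian groups: every uncountable cardinality and the optimal degree of freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göbel and Shelah constructed ℵ₁-free uniquely transitive abelian groups of cardinality $\mu^+$ whenever $\mu^{\aleph_0}=\mu$. We construct $2^\lambda$ such groups in every uncountable cardinality $\lambda$. We also prove that a $\kappa$-free uniquely transitive group exists if and only if some nonzero $\kappa$-free group has trivial dual. With a theorem of Shelah, this gives $\kappa$-free examples in ZFC for all $\kappa<\aleph_{\omega_1\cdot\omega}$, a bound which is optimal relative to large cardinals. It also follows that Shelah's trivial dual and trivial endomorphism conjectures are equivalent at every uncountable cardinal.

## 1. Introduction

Groups are abelian, $\kappa$ is an uncountable cardinal, and we work in ZFC. A group is *$\kappa$-free* if its subgroups of cardinality $<\kappa$ are free. An element $a$ of a torsion-free group $G$ is *pure* if $a\notin pG$ for every prime $p$.

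Following [GS], a torsion-free group $G\not\cong0,\mathbb Z$ is *uniquely transitive*, or a *UT-group*, if every element is a multiple of a pure element and, for any two pure elements, exactly one automorphism takes the first to the second. An *E-ring* is a commutative ring all of whose additive endomorphisms are multiplications by ring elements.

### Previous results

Answering a question of Dror Farjoun, Göbel and Shelah [GS] constructed an ℵ₁-free UT-group of cardinality $\mu^+$ for every infinite $\mu=\mu^{\aleph_0}$. They noted that more freeness is available under $V=L$. Göbel and Herden later constructed uniquely transitive modules over principal ideal domains, including large examples which are $E(R)$-algebras [GH1, GH3] and examples of rank at most $2^{\aleph_0}$ [GH2]. To my knowledge, no ZFC construction has given ℵ₁-free UT-groups in all uncountable cardinalities, or any ℵ₂-free UT-group.

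More is known without transitivity. There are ℵ₁-free E-rings of every regular uncountable cardinality $\le2^{\aleph_0}$ [GSS], and $\aleph_n$-free groups with prescribed endomorphism rings for finite $n$ [GHS]. For trivial duals, the limit of ZFC is known.

**Shelah's theorem** [S4]. *For every uncountable $\kappa<\aleph_{\omega_1\cdot\omega}$ there is a nonzero $\kappa$-free group $G$ with $\operatorname{Hom}(G,\mathbb Z)=0$. Relative to suitable large cardinals, it is consistent that there is no such group for $\kappa=\aleph_{\omega_1\cdot\omega}$.*

Shelah [S3, §0] asked whether ZFC gives a noncyclic $\aleph_\omega$-free group with endomorphism ring $\mathbb Z$. This is the *trivial endomorphism conjecture* at $\aleph_\omega$. Asgharzadeh, Golshani and Shelah [AGS] recently obtained such groups, and realized many other rings, assuming that $\min\{\rho:2^\rho>2^\mu\}<2^\mu$ for a strong limit singular $\mu$ of countable cofinality. That assumption fails under GCH.

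### New results

Write $\mathrm{UT}(\kappa,\lambda)$ for the following statement:

> There are $2^\lambda$ $\kappa$-free UT-groups of cardinality $\lambda$, with no nonzero homomorphism from one to another, each the additive group of a principal ideal domain which is an E-ring.

**Theorem A.** *$\mathrm{UT}(\aleph_1,\lambda)$ holds for every uncountable cardinal $\lambda$.*

Countable ℵ₁-free groups are free, so this determines all cardinalities of ℵ₁-free UT-groups.

**Theorem B.** *For every uncountable $\kappa$, the following are equivalent.*

1. *There is a $\kappa$-free group $L$ with $\operatorname{Ext}(L,\mathbb Z)\ne0$.*
2. *There is a nonzero $\kappa$-free group $G$ with $\operatorname{Hom}(G,\mathbb Z)=0$.*
3. *There is a $\kappa$-free UT-group.*
4. *There is a noncyclic $\kappa$-free group with endomorphism ring $\mathbb Z$.*
5. *For all sufficiently large $\lambda$, $\mathrm{UT}(\kappa,\lambda)$ holds and there is a $\kappa$-free group of cardinality $\lambda$ with endomorphism ring $\mathbb Z$.*

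*Given $L$ as in (1), the conclusion of (5) holds for every $\lambda>2^{2^{|L|}}$.*

**Corollary C.** *Statement (5) holds for every uncountable $\kappa<\aleph_{\omega_1\cdot\omega}$. For $\kappa=\aleph_n$ with $1\le n<\omega$, it holds for every $\lambda\ge\beth_\omega$. Relative to the large cardinals in Shelah's theorem, it is consistent that no $\aleph_{\omega_1\cdot\omega}$-free UT-group exists.*

In particular, the trivial endomorphism conjecture at $\aleph_\omega$ is true. Shelah's theorem is used only in Corollary C. Our UT-groups have commutative automorphism groups, unlike those of [GS].

### Method and conventions

The main new tool is a hierarchy of classes $\mathcal D_n$ whose intersection is the class of free groups. From (1) we obtain a $\kappa$-free group $H\in\mathcal D_d$ with no nonzero homomorphism to a $\kappa$-free member of $\mathcal D_{d+1}$. A tree construction based on $H$ then lands in $\mathcal D_{d+1}$. Thus $H$ can play the role that $\mathbb Q$ plays in classical constructions of rigid reduced groups.

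Several ingredients adapt known ideas:

- Obtaining transitivity from the units of a ring goes back to Arnold [A] and is used in [GH1, GH3].
- Lemma 3.1 is a form of Shelah's elevator [S1, C].
- The use of ℵ₁ branches of the binary tree in §4 follows the approach of [GSS] and its predecessors.
- Lemma 5.4 is motivated by Shelah's multidimensional black boxes [S2] and by tree modules [ST].
- Lemma 6.2 is a counting argument of the kind used to prove Shelah's strong black box.

We prove all the versions we need.

A *filtration* of a group is a continuous well-ordered increasing chain of subgroups from $0$ to the group. We use two standard facts. First, a torsion-free group is ℵ₁-free exactly when its finite-rank subgroups are finitely generated (Pontryagin's criterion). Second, $\kappa$-freeness passes to subgroups, to quotients $G/\mathbb Za$ with $a$ pure, and from the factors of a filtration to the whole group.

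## 2. A ring attached to a pointed group

For a set of variables $X$, let $\mathbb Z(X)$ be the Nagata ring, the localization of $\mathbb Z[X]$ at the primitive polynomials.

Let $A$ be ℵ₁-free with a distinguished pure element $e$. Let $k(A)$ be the fraction field of $\operatorname{Sym}_{\mathbb Q}(\mathbb Q\otimes A)/(e-1)$. If $\{e\}\cup X$ is a basis of $\mathbb Q\otimes A$, then $k(A)=\mathbb Q(X)$. We regard $A$ as a subgroup of $k(A)$, with $e=1$.

For a subgroup $U\ni e$, let $k(U)$ be the subfield generated by $U$. Choosing compatible bases shows that
$$k(U)\cap k(U')=k(U\cap U'). \tag{2.1}$$

A pure finite-rank subgroup $C\ni e$ has a basis $e,x_1,\dots,x_n$. Put $N(C)=\mathbb Z(x_1,\dots,x_n)$. This does not depend on the basis, since $\mathbb Z[x_1,\dots,x_n]$ is the subring generated by $C$. Let $N(A)\subseteq k(A)$ be the directed union of these rings. Then $A\subseteq N(A)$ and $|N(A)|=|A|$. Pure embeddings preserving $e$ induce embeddings of these rings. Gauss's lemma gives two further facts.

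- If $U\ni e$ is a pure subgroup, then $N(A)\cap k(U)=N(U)$.
- Every nonzero element of $N(A)$ is uniquely a positive integer times a unit.

Thus $N(A)$ is a principal ideal domain, its pure elements are its units, and $k(A)=\mathbb Q\otimes N(A)$. Each prime $p$ defines a valuation $v_p$ on $k(A)$ which is nonnegative on $N(A)$.

**Lemma 2.1.** *If $A$ is $\kappa$-free, so is the additive group of $N(A)$.*

*Proof.* Fewer than $\kappa$ elements of $N(A)$ lie in $N(U)$ for a pure free subgroup $U\ni e$. So it suffices to show that each $\mathbb Z(X)$ is free.

Suppose $X$ is finite. By Gauss's lemma, a finite-rank subgroup lies in $g^{-1}\{f\in\mathbb Z[X]:\deg f\le m\}$ for some $m$ and some primitive $g$. Hence the countable group $\mathbb Z(X)$ is free.

For general $X$, take a disjoint copy $X'$. For finite $s\subseteq X$ put
$$\Delta_sf=\sum_{t\subseteq s}(-1)^{|t|}f^t\in\mathbb Z(X\cup X'),$$
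where $f^t$ results from replacing each $x\in t$ by $x'$. Then $\Delta_sf=0$ unless all variables of $s$ occur in $f$. For $x\notin s$, we have $\Delta_{s\cup\{x\}}f=0$ exactly when $\Delta_sf$ does not depend on $x$.

The subgroups $L_n=\{f:\Delta_sf=0\text{ whenever }|s|\ge n\}$ therefore filter $\mathbb Z(X)$. The map $f\mapsto(\Delta_sf)_{|s|=n}$ embeds $L_{n+1}/L_n$ in the free group $\bigoplus_{|s|=n}\mathbb Z(s\cup s')$. So $\mathbb Z(X)$ is free. ∎

**Lemma 2.2.** *If $e\in U\subseteq A$ and $A/U$ is ℵ₁-free, then the group $N(A)/N(U)$ embeds in $N(A\oplus A/U)$, where the distinguished element is $(e,0)$.*

*Proof.* The split embeddings $i_0(a)=(a,0)$ and $i_1(a)=(a,a+U)$ induce ring embeddings of $N(A)$ which agree on $N(U)$. Also $i_0A\cap i_1A=i_0U$. If $i_0f=i_1f$, then (2.1) gives $f\in k(U)\cap N(A)=N(U)$. Thus $i_0-i_1$ has kernel $N(U)$. ∎

## 3. A rigidity criterion

**Lemma 3.1.** *For every uncountable $\lambda$ there are a free group $W_\lambda$ of rank $\lambda$ and countably many endomorphisms of it with the following property. For every field $k$, each $k$-linear endomorphism of $k\otimes W_\lambda$ commuting with them is scalar.*

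*Proof.* First let $\lambda$ be regular. Take basis elements $w_s$ indexed by the nonempty strictly decreasing finite sequences in $\lambda$, and write $w_\alpha=w_{(\alpha)}$. Let $S=\{\delta<\lambda:\operatorname{cf}\delta=\omega\}$. For $\delta\in S$ choose a strictly increasing sequence $\eta_\delta$ of length $\omega$ cofinal in $\delta$. Also choose $u_\delta\in W_\lambda$ so that every element of $W_\lambda$ is chosen stationarily often. Use these endomorphisms:

- $D$, which deletes the last entry of $s$ and kills each $w_\alpha$;
- the coordinate projection $P$ onto $\langle w_\delta:\delta\in S\rangle$;
- $f_n:w_\delta\mapsto w_{\eta_\delta(n)}$ and $g:w_\delta\mapsto u_\delta$ for $\delta\in S$, which kill the other basis elements.

Let $\rho$ commute with them. Let $E_\alpha$ be the $k$-span of the $w_s$ whose last entry is at least $\alpha$. We have $E_{\alpha+1}=DE_\alpha$, and $E_\alpha=\bigcap_{\gamma<\alpha}E_\gamma$ at limits. So $\rho$ preserves every $E_\alpha$. Using $P$, we get for $\delta\in S$
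$$\rho w_\delta=\sum_{\gamma\in S,\ \gamma\ge\delta}c_\gamma w_\gamma,\qquad\text{hence}\qquad \rho w_{\eta_\delta(n)}=\sum_\gamma c_\gamma w_{\eta_\gamma(n)}.$$

For club many $\delta$, no $\rho w_\alpha$ with $\alpha<\delta$ involves a $w_\gamma$ with $\gamma\ge\delta$. For such $\delta\in S$, taking $n$ large shows that $c_\gamma=0$ for $\gamma>\delta$. Applying $g$ gives $\rho u\in ku$ for every $u\in W_\lambda$. Hence $\rho$ is scalar.

Now let $\lambda$ be singular, the supremum of regular uncountable cardinals $\lambda_\xi$ $(\xi<\operatorname{cf}\lambda)$. Put $\sigma=(\operatorname{cf}\lambda)^+$ and $W'=\bigoplus_\xi W_{\lambda_\xi}$. On $W'$, take the projections onto the summands, the given operators on each summand, and for each $\xi$ a map taking a basis element of $W_{\lambda_0}$ to one of $W_{\lambda_\xi}$. Only scalars commute with all of these. There are at most $\sigma$ of them, so we may list them as $\tau_i$, indexed by a basis $(w_i)$ of $W_\sigma$.

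On $W_\lambda=W_\sigma\otimes W'$, use the maps $\theta\otimes1$, for the given operators $\theta$ on $W_\sigma$, and the map $w_i\otimes u\mapsto w_i\otimes\tau_iu$. A linear map commuting with the former has scalar matrix entries with respect to a basis of $W'$, so it equals $1\otimes\rho'$. Commuting with the last map forces $\rho'$ to be scalar. ∎

Fix an uncountable $\lambda$, and let $W=W_\lambda$ have basis $(w_j)_{j\in I}$. Put $\theta_0=1$ and list the operators of Lemma 3.1 as $\theta_2,\theta_3,\dots$. The remaining operator $\theta_1\in\operatorname{End}W$ is a *parameter*, with $2^\lambda$ possible values.

Call $J\subseteq I$ *invariant* if $W_J=\langle w_j:j\in J\rangle$ is preserved by every $\theta_n$. Unions of invariant sets are invariant. Every $J$ lies in an invariant set of size at most $|J|+\aleph_0$.

Let $V$ be a free group with an infinite basis $\mathcal X$, and put
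$$B=\mathbb Ze\oplus(V\otimes W).$$
The group $\Lambda$ of *labels* is free on the symbols $\varepsilon$ and $x\theta_n$ $(x\in\mathcal X,\ n<\omega)$. We identify $x$ with $x\theta_0$, so that $V\subseteq\Lambda$. Given the parameter, each label acts as a homomorphism $W\to B$, by
$$\varepsilon(w_j)=e,\qquad (x\theta_n)(w)=x\otimes\theta_nw.$$

Suppose $B\subseteq A$, where $A$ is ℵ₁-free and $e$ is pure, and let $k=k(A)$. Each label extends to a $k$-linear map $k\otimes W\to k$. For $\rho\in k\otimes W$,
$$x(\rho)=0\text{ for all }x\in\mathcal X\quad\Longrightarrow\quad\rho=0. \tag{3.1}$$
Indeed, for all but finitely many $x$, the elements $x\otimes w_j$ are algebraically independent over the field generated by the coefficients of $\rho$.

We shall compare two values $\theta_1^\circ,\theta_1$ of the parameter, which may be equal. Objects and label actions belonging to the first carry the superscript $\circ$.

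**Proposition 3.2.** *Suppose that each value of the parameter is assigned an ℵ₁-free group $A\supseteq B$ of cardinality $\lambda$ in which $e$ is pure. Suppose that, for any two values, every homomorphism $\psi:A^\circ\to N(A)$ satisfies:*

**(R1)** *If $\psi(B)=0$, then $\psi=0$.*

**(R2)** *For each $i\in I$ there is $\rho_i\in k(A)\otimes W$ such that $\psi(\beta^\circ(w_i))=\beta(\rho_i)$ for all $\beta\in\Lambda$.*

*Then $\operatorname{End}A=\mathbb Z$ for each $A$. If all the groups $A$ are $\kappa$-free, the rings $N(A)$ witness $\mathrm{UT}(\kappa,\lambda)$.*

*Proof.* Put $R=N(A)$ and $k=k(A)$. Given $\psi$, define a $k$-linear endomorphism $\rho$ of $k\otimes W$ by $\rho w_i=\rho_i$. Applying (R2) to the labels $x$ and $x\theta_n$ gives
$$x(\rho\theta_n^\circ w)=\psi(x\otimes\theta_n^\circ w)=x(\theta_n\rho w)\qquad(w\in W).$$
By (3.1), $\rho\theta_n^\circ=\theta_n\rho$ for all $n$. By Lemma 3.1, $\rho$ is a scalar $r$, and then $r\theta_1^\circ=r\theta_1$. By (R2), $\psi(b)=rb$ for all $b\in B$. In particular, $r=\psi(e)\in R$.

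If the parameters differ, then $r=0$, so $\psi=0$ by (R1). Given an additive map $\varphi:N(A^\circ)\to R$ and $f\in N(A^\circ)$, apply this to $a\mapsto\varphi(af)$. Taking $a=e$ gives $\varphi(f)=0$.

If the parameters agree, (R1) applied to $\psi-r$ shows that every homomorphism $A\to R$ is a multiplication. For an additive map $\varphi:R\to R$, it follows that $\varphi(af)=a\varphi(f)$ for all $a\in A$ and $f\in R$. So $\varphi$ is linear over the subring generated by $A$. Every element of $R$ is a fraction of elements of that subring, so $\varphi(f)=f\varphi(1)$. Thus $R$ is an E-ring. Its additive automorphisms are the multiplications by units, and its pure elements are the units. Hence it is a UT-group.

Finally, if $rA\subseteq A$, then $r,r^2\in A$. Elements of $A$ are polynomials of degree at most one, so $r\in A\cap\mathbb Qe=\mathbb Ze$. The freeness assertion is Lemma 2.1. ∎

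## 4. Proof of Theorem A

Fix a prime $p$, and let $\mathbb Z_p$ denote the $p$-adic integers. Take $\mathcal X=\{x_n:n<\omega\}$. Enumerate $\Lambda=\{\beta_l:l<\omega\}$, with repetitions, so that $\beta_l$ involves only $x_n$ with $n<l$. Define labels
$$u_n=p^{4^n}\Big(\sum_{l\le n}p^{ln}\beta_l+p^{(n+1)n}x_n\Big).$$

Identify the nodes of the binary tree with $\omega$ by a bijection. Let $\mathcal Y$ be a set of ℵ₁ branches, regarded as subsets of $\omega$. In the $p$-adic completion $\widehat B$, put
$$y_{a,j}=\sum_{n\in a}u_n(w_j)\qquad(a\in\mathcal Y,\ j\in I).$$
Call $x_n\otimes w_j$ and $y_{a,j}$ the *generators of index $j$*. Let $A$ be the intersection of $\widehat B$ with the $\mathbb Z[1/p]$-span of $e$ and all the generators. Then $|A|=\lambda$, $A\cap p^m\widehat B=p^mA$, and $A/B$ is $p$-divisible.

**Freeness.** For invariant $J$, possibly empty, put $B_J=\mathbb Ze\oplus(V\otimes W_J)$ and $A_J=A\cap\widehat B_J$. The generators with index in $J$ lie in $A_J$.

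The generators with index outside $J$ are $\mathbb Z_p$-independent modulo $\widehat B_J$. To see this, suppose a finite combination of them has coefficient $c\neq0$ at $y_{a,j}$. For all large $n\in a$, its coordinate at $x_n\otimes w_j$ is congruent to $cp^{4^n+n(n+1)}$ modulo $p^{4^{n+1}}$, and so is nonzero. Combinations involving no $y_{a,j}$ are clear.

Taking $J=\emptyset$, we see that $e$ and all the generators are $\mathbb Z_p$-independent. Hence $A\cap\mathbb Qe=\mathbb Ze$, so $e$ is pure. In general, $\mathbb Q\otimes A_J$ is spanned by $e$ and the generators with index in $J$.

If $Y$ is a $\mathbb Z_p$-independent subset of the completion $\widehat C$ of a free group, then $\widehat C\cap\mathbb Z[1/p]Y$ is ℵ₁-free. Indeed, for finite $Y_0\subseteq Y$, some maximal minor of its coordinate matrix is nonzero. Cramer's rule bounds the denominators in $\widehat C\cap\mathbb Z[1/p]Y_0$, so this group is finitely generated. Applying this in $\widehat B$ and $\widehat B/\widehat B_J$ shows that $A$ and $A/A_J$ are ℵ₁-free.

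**Rigidity.** Let $\psi:A^\circ\to R=N(A)$. Condition (R1) holds because $A^\circ/B$ is $p$-divisible and $R$ is ℵ₁-free. To prove (R2), fix $i$ and put
$$\ell(\beta)=\psi(\beta^\circ(w_i)),\qquad z_a=\psi(y^\circ_{a,i}).$$
For every $n$,
$$z_a\equiv\sum_{m\in a,\ m\le n}\ell(u_m)\pmod{p^{4^{n+1}}R}. \tag{4.1}$$
Choose a countable invariant $J$ with $\ell(\Lambda)\subseteq N(A_J)$. By Lemmas 2.1 and 2.2, $R/N(A_J)$ is ℵ₁-free. So (4.1) gives $z_a\in N(A_J)$ for every $a$.

We can therefore write
$$z_a=\tau(y_{a_\nu,j}:\nu\le r,\ j\in J_0).$$
Here $a_0=a,a_1,\dots,a_r$ are distinct members of $\mathcal Y$, the set $J_0\subseteq J$ is finite, and $\tau$ is a rational function over the countable field $k(B_J)$. The displayed arguments are algebraically independent over that field. Choose $r$ minimal. Then, for each $1\le\nu\le r$, the function $\tau$ depends on some variable with first index $\nu$.

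Uncountably many $a$ have the same $r,J_0,\tau$. Their tuples form an uncountable subset of the second countable space $\mathcal P(\omega)^{r+1}$. So one such tuple $\bar a$ is the limit of a sequence of other such tuples $\bar a'$.

For each $\bar a'$, let $n$ be the least element of $\bigcup_\nu(a_\nu\mathbin\triangle a'_\nu)$. Then $n\to\infty$ along the sequence. For large $n$, the two tuples agree up to a level of the tree at which the $a_\nu$ are pairwise separated. Hence $n\in a_\nu\mathbin\triangle a'_\nu$ for exactly one $\nu$. Passing to a subsequence, we fix this $\nu$. Modulo $p^{4^{n+1}}R$, and with a common sign,
$$y_{a'_\xi,j}-y_{a_\xi,j}\equiv\pm\delta_{\xi\nu}\,u_n(w_j),\qquad z_{a'_0}-z_{a_0}\equiv\pm\delta_{0\nu}\,\ell(u_n), \tag{4.2}$$
where $\delta_{\xi\nu}$ is the Kronecker symbol.

Let $\bar y=(y_{a_\xi,j})$, and write $\tau=f/g$ with $f,g$ polynomials over $N(B_J)$. Suppose $M>v_p(g(\bar y))$ and the arguments are changed by elements of $p^MR$. Then the error in the first-order Taylor expansion of $\tau$ at $\bar y$ has valuation at least $2M-3v_p(g(\bar y))$. Put
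$$\rho=\sum_{j\in J_0}(\partial_{\nu,j}\tau)(\bar y)\otimes w_j,\qquad c(\beta)=\delta_{0\nu}\,\ell(\beta)-\beta(\rho).$$
Taking $M=4^n$ and using (4.2), we obtain a constant $C$ such that
$$v_p(c(u_n))\ge2\cdot4^n-C\quad\text{for infinitely many }n. \tag{4.3}$$

The map $c$ is additive, and $v_p\circ c$ is bounded below on $\Lambda$. If $c\ne0$, let $l$ be least with $c(\beta_l)\ne0$. For all large $n$, the definition of $u_n$ gives
$$v_p(c(u_n))=4^n+ln+v_p(c(\beta_l)),$$
contradicting (4.3). So $c=0$.

If $\nu\ne0$, then (3.1) gives $\rho=0$, contradicting the minimality of $r$. Hence $\nu=0$, and $c=0$ is precisely (R2). Proposition 3.2 now proves Theorem A. ∎

## 5. A hierarchy of almost free groups

A property holds for *almost all* subgroups of $A$ if it holds for all subgroups closed under some fixed countable family of finitary operations on $A$. There is no restriction on the size of these subgroups.

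Equivalently, the property holds for $A\cap M$ for every *suitable* $M$. This means that $M$ is an elementary submodel, of any cardinality, of a sufficiently large $(\mathcal H(\Omega),\in)$, and contains $A$ and one further fixed set. The equivalence follows by taking as operations the Skolem terms with values in $A$. We always let the fixed set code the objects and operations under discussion.

**Definition.** Let $\mathcal D_0$ be the class of torsion-free groups and $\mathcal D_1$ the class of ℵ₁-free groups. For $n\ge1$, let $A\in\mathcal D_{n+1}$ if $A\in\mathcal D_n$ and $A/A'\in\mathcal D_n$ for almost all subgroups $A'$.

Since $A\cap M$ is pure in $A$, the implication $A\in\mathcal D_{n+1}\Rightarrow A/(A\cap M)\in\mathcal D_n$ also holds for $n=0$.

**Lemma 5.1.**

(a) *Each $\mathcal D_n$ contains the free groups. It is closed under subgroups and under quotients $A/\mathbb Za$ with $a$ pure. A group filtered by members of $\mathcal D_n$ belongs to $\mathcal D_n$.*

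(b) *For $n\ge1$, the members of $\mathcal D_n$ are $\aleph_n$-free.*

(c) *A group belonging to every $\mathcal D_n$ is free.*

*Proof.* (a) The cases $n=0,1$ are standard. Assume the assertion for $n\ge1$, and let $M$ be suitable. We have $\mathbb Z\in\mathcal D_{n+1}$ because $\mathbb Z\subseteq M$. If $C\subseteq A$, then $C/(C\cap M)$ embeds in $A/(A\cap M)$. If $C=A/\mathbb Za$, then $C/(C\cap M)\cong A/(A\cap M)$. This handles subgroups and quotients.

Let $(A_\alpha)$ filter $A$ with factors $Q_\alpha\in\mathcal D_{n+1}$. The induced filtration of $A/(A\cap M)$ has factors
$$A_{\alpha+1}/\big(A_\alpha+(A_{\alpha+1}\cap M)\big).$$
If $\alpha\in M$, this is $Q_\alpha/(Q_\alpha\cap M)$. If $\alpha\notin M$, it is $Q_\alpha$, because any element of $A_{\alpha+1}\setminus A_\alpha$ determines $\alpha$. All these factors lie in $\mathcal D_n$. By induction $A$ and $A/(A\cap M)$ lie in $\mathcal D_n$, so $A\in\mathcal D_{n+1}$.

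(b) We use induction on $n$. By (a), it suffices to show that a group $A\in\mathcal D_{n+1}$ of cardinality $\aleph_n$ is free. Write $A$ as the union of a continuous chain of smaller subgroups closed under the witnessing operations. The first term and all factors are members of $\mathcal D_n$ of size $<\aleph_n$. They are free, so $A$ is free.

(c) We use induction on $|A|$. The countable case is clear. An uncountable $A$ is the union of a continuous chain of smaller subgroups closed under the witnessing operations for all $n$ at once. The first term and all factors belong to every $\mathcal D_n$, so they are free by induction. ∎

**Lemma 5.2.** *If $n\ge1$ and $A\in\mathcal D_n$ has a distinguished pure element, then $N(A)\in\mathcal D_n$.*

*Proof.* The case $n=1$ is Lemma 2.1. Let $A\in\mathcal D_{n+1}$ and let $M$ be suitable. By elementarity, and because the rings $N(C)$ for finite-rank $C$ are countable, $N(A)\cap M=N(A\cap M)$. By Lemma 2.2, $N(A)/(N(A)\cap M)$ embeds in $N(A\oplus A/(A\cap M))$. This group and $N(A)$ lie in $\mathcal D_n$ by induction. ∎

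**Proposition 5.3.** *Let $n\ge1$, and let $L\in\mathcal D_n$ be $\kappa$-free with $\operatorname{Ext}(L,\mathbb Z)\ne0$. There are $d\ge n$ and a nonzero $\kappa$-free group $H\in\mathcal D_d$, with $|H|\le2^{|L|}$, such that*
$$\operatorname{Hom}(H,G)=0\quad\text{for every $\kappa$-free }G\in\mathcal D_{d+1}. \tag{5.1}$$

*Proof.* We may assume that $\sigma=|L|$ is minimal among groups satisfying the hypotheses. It is uncountable. Write $L=P_1/P_0$ with $P_0,P_1$ free of rank $\sigma$.

As in [ET], build a continuous chain $(C_\alpha)_{\alpha<\sigma^+}$ starting with $\mathbb Z$. Obtain $C_{\alpha+1}$ by attaching a copy of $P_1$ along each homomorphism $P_0\to C_\alpha$. The factors are direct sums of copies of $L$. Thus the union $C$ is a nonzero $\kappa$-free member of $\mathcal D_n$, of size at most $2^\sigma$. Every homomorphism $P_0\to C$ lands in some $C_\alpha$ and so extends to $P_1$. Hence $\operatorname{Ext}(L,C)=0$, and $\operatorname{Ext}(L,G)=0$ for every quotient $G$ of $C$. In particular, $\mathbb Z$ is not a quotient of $C$.

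By Lemma 5.1(c), $L\notin\mathcal D_m$ for some $m>n$. We claim that $C$ has no nonzero $\kappa$-free quotient in $\mathcal D_{m+1}$.

Suppose $G$ is such a quotient. It has trivial dual, so $\operatorname{Ext}(G/\mathbb Za,\mathbb Z)\ne0$ for pure $a\in G$. By minimality, $|G|\ge\sigma$. Using the witnessing operations, choose a strictly increasing continuous chain $(G_\alpha)_{\alpha\le\sigma}$ of subgroups with $|G_\alpha|\le|\alpha|+\aleph_0$ and $G/G_\alpha\in\mathcal D_m$. Choose $a_\alpha\in G_{\alpha+1}$ with pure image in $G_{\alpha+1}/G_\alpha$.

The group $E=\langle a_\alpha:\alpha<\sigma\rangle$ is free of rank $\sigma$, and $E\cap G_\alpha=\langle a_\gamma:\gamma<\alpha\rangle$. So $G/E$ has a filtration with factors
$$G_0,\qquad G_{\alpha+1}/(G_\alpha+\mathbb Za_\alpha)\quad(\alpha<\sigma),\qquad G/G_\sigma.$$
Hence $G/E\in\mathcal D_m$.

Since $\operatorname{Ext}(L,G)=0$, an isomorphism $P_0\to E$ extends to a homomorphism $g:P_1\to G$. Then $g^{-1}(E)=P_0\oplus\ker g$. So the induced map $L\to G/E$ has free kernel. By Lemma 5.1(a), $L\in\mathcal D_m$. This contradiction proves the claim.

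Let $d$ be maximal such that $C$ has a nonzero $\kappa$-free quotient $H\in\mathcal D_d$. The image of a homomorphism violating (5.1) would contradict this maximality. ∎

We next show how to move up one level in the hierarchy.

A *telescope* is a free group $K$ with a subgroup $F=\bigoplus_{n<\omega}F_n$ such that every $K/(F_0\oplus\dots\oplus F_n)$ is free.

Let $B=\bigoplus_zB_z$ be any free group with a fixed decomposition into *blocks*, which may be zero. Suppose we are given telescopes $(K_a,F_a)$ and homomorphisms $g_a:F_a\to B$ such that:

- each $g_a(F_{a,n})$ lies in a finite sum of blocks;
- for each $a$ and all large $n$, $g_a$ maps $F_{a,n}$ isomorphically onto a block $B_{z(a,n)}$;
- each sequence $z(a,\cdot)$ is injective, and the ranges for distinct $a$ have finite intersection.

Their *amalgam* is
$$A=\Big(B\oplus\bigoplus_aK_a\Big)\Big/\big\langle f-g_a(f):f\in F_a,\text{ all }a\big\rangle.$$
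Write $\iota_a:K_a\to A$ for the natural maps. The group $B$ embeds in $A$, and $A/B\cong\bigoplus_aK_a/F_a$.

**Lemma 5.4.** *If every $K_a/F_a$ belongs to $\mathcal D_d$, then $A\in\mathcal D_{d+1}$.*

*Proof.* We use induction on $d$. Let $d=0$. Every finite-rank subgroup lies in the amalgam of $B$ with finitely many telescopes, since these subamalgams are pure. It suffices to prove that such a finite amalgam is free.

Choose $m_0$ so that the indices $z(a,n)$ for $n\ge m_0$ are defined and pairwise distinct. Finitely many blocks contain all the images $g_a(F_{a,n})$ for $n<m_0$. Choose $m>m_0$ so that none of those blocks has index $z(a,n)$ with $n\ge m$. Let $B'$ be the sum of all blocks other than the $B_{z(a,n)}$ with $n\ge m$.

The relations for $n\ge m$ merely eliminate the omitted blocks. The amalgam is therefore an extension of the free subgroup $B'$ with free quotient $\bigoplus_a\big(K_a/\bigoplus_{n<m}F_{a,n}\big)$. So it is free.

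Now let $d\ge1$. Lemma 5.1 gives $A\in\mathcal D_d$. Let $M$ be suitable, and put $A^M=B+\sum_{a\in M}\iota_aK_a$. Then
$$A/A^M\cong\bigoplus_{a\notin M}K_a/F_a\in\mathcal D_d.$$

For a group $G\in M$, write $\overline G=G/(G\cap M)$. By elementarity, this operation preserves exact sequences in $M$. It preserves freeness because a free group in $M$ has a basis in $M$. Thus, for $a\in M$, the group $\overline{K_a}$ with subgroup $\bigoplus_n\overline{F_{a,n}}$ is a telescope, with quotient $\overline{K_a/F_a}\in\mathcal D_{d-1}$.

Also $\overline B=\bigoplus_zB_z/(B_z\cap M)$. For $a\in M$ the indices $z(a,n)$ belong to $M$, so the induced maps $\overline{F_a}\to\overline B$ satisfy the three conditions above.

By elementarity, $A\cap M$ is generated by $B\cap M$ and the groups $\iota_a(K_a\cap M)$ for $a\in M$. Hence $A^M/(A\cap M)$ is the amalgam of these new telescopes over $\overline B$. By induction it lies in $\mathcal D_d$. Closure under extensions gives $A/(A\cap M)\in\mathcal D_d$. ∎

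## 6. The main construction

**Theorem 6.1.** *Let $d\ge1$, and let $H\in\mathcal D_d$ be a nonzero $\kappa$-free group satisfying (5.1). For every $\lambda>2^{|H|}$, the hypotheses of Proposition 3.2 can be met by $\kappa$-free groups $A\in\mathcal D_{d+1}$.*

The proof occupies this section. Put $\mu=|H|$ and $\chi=(2^\mu)^+$. The cardinal $\mu$ is uncountable, since $H$ is ℵ₁-free and has trivial dual. Call a set *small* if its size is at most $\mu$.

Let $S=\{\delta<\chi:\operatorname{cf}\delta=\omega\}$. For $X\subseteq\chi$, let $T_X$ be the set of strictly increasing finite sequences in $X$, and put $T=T_\chi$. A *branch* is now a strictly increasing $\omega$-sequence in $\chi$. For each $\gamma\in S$, fix a branch $\eta_\gamma$ with supremum $\gamma$.

**Lemma 6.2.** *Let $S'\subseteq S$ be stationary, and let $Y_\gamma\subseteq\chi$ be small for $\gamma\in S'$. There is a club $C\subseteq\chi$ such that, for every $\delta\in S\cap C$, there are a branch $\eta$ with supremum $\delta$ and a small set $X\subseteq\delta$ satisfying*
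$$\forall n<\omega\ \ \forall\alpha<\delta\ \ \exists\gamma\in S':\quad \eta_\gamma{\restriction}n=\eta{\restriction}n\ \text{ and }\ Y_\gamma\cap\alpha=X\cap\alpha. \tag{6.1}$$

*Proof.* Consider triples $(t,\alpha,Y)$ with $\alpha<\chi$, $t\in T_\alpha$ and $Y\subseteq\alpha$ small. For each $\alpha$ there are at most $2^\mu<\chi$ of them. Call a triple *large* if stationarily many $\gamma\in S'$ satisfy $t\subseteq\eta_\gamma$ and $Y_\gamma\cap\alpha=Y$. The triple $(\emptyset,0,\emptyset)$ is large.

Given a large triple $(t,\alpha,Y)$ and $\xi<\chi$, there is a large triple $(t',\alpha',Y')$ with
$$t\subsetneq t',\qquad\max t'>\max(\alpha,\xi),\qquad Y'\cap\alpha=Y.$$
Indeed, for each witness $\gamma>\max(\alpha,\xi)$, take a long enough initial segment $t'$ of $\eta_\gamma$. Put $\alpha'=\max t'+1<\gamma$ and $Y'=Y_\gamma\cap\alpha'$. By Fodor's lemma and the count above, this triple is constant on a stationary set.

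Let $C$ be a club of ordinals $\delta$ such that $\alpha'<\delta$ can be achieved whenever $\alpha,\xi<\delta$. For $\delta\in S\cap C$, extend triples $\omega$ times, using values of $\xi$ cofinal in $\delta$. The unions of their first and third components are the required $\eta$ and $X$. ∎

### The groups

Choose a pure element $h\in H$. Let $H_0$ be generated by a maximal independent set containing $h$, and put $H_n=\{q\in H:n!\,q\in H_0\}$. These groups are free and increase to $H$.

Let $K=\bigoplus_nH_n$, and write $q^{(n)}$ for $q$ in the $n$th summand. Put
$$F_0=\mathbb Zh^{(0)},\qquad F_{n+1}=\{q^{(n)}-q^{(n+1)}:q\in H_n\},$$
and let $F^+=\bigoplus_{n\ge1}F_n$ and $F=F_0\oplus F^+$. Then $K/F^+\cong H$ and $K/F\cong H/\mathbb Zh$. Moreover,
$$K/(F_0\oplus\dots\oplus F_n)\cong(H_n/\mathbb Zh)\oplus\bigoplus_{m>n}H_m$$
is free. So $(K,F)$ is a telescope.

For $t\in T$ of length $n$, take a copy $V_t$ of $F_{n+1}$ and an isomorphism $\pi_t:F_{n+1}\to V_t$. Put $V_X=\bigoplus_{t\in T_X}V_t$ and $V=V_\chi$. Let $\mathcal X$ be a union of bases of the $V_t$, and define $B$ and $\Lambda$ as in §3.

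For a label $\beta$, let $\operatorname{supp}\beta$ be the finite set of all entries of those $t$ for which $\beta$ involves a basis element of $V_t$. Since $|\Lambda|=\chi$, we can choose labels $\beta_\delta$ $(\delta\in S)$ so that $\operatorname{supp}\beta_\delta\subseteq\delta$ and every label occurs stationarily often.

For a branch $\eta$, define $g_\eta:F\to\Lambda$ by
$$g_\eta(h^{(0)})=\beta_{\sup\eta},\qquad g_\eta|_{F_{n+1}}=\pi_{\eta\restriction n}.$$
Let $A$ be the amalgam over $B$ with one copy of $(K,F)$ for each branch $\eta$ and each $j\in I$, attached by $f\mapsto g_\eta(f)(w_j)$. The blocks are $\mathbb Ze$ and the groups $V_t\otimes w_j$. Write $\iota_{\eta,j}:K\to A$ for the natural maps.

We have $|A|=\chi^{\aleph_0}\cdot\lambda=\lambda$. The quotient $A/B$ is a direct sum of copies of $H/\mathbb Zh$. So $A$ is $\kappa$-free, $e$ is pure, and $A\in\mathcal D_{d+1}$ by Lemma 5.4. By Lemmas 2.1 and 5.2, $R=N(A)$ is also a $\kappa$-free member of $\mathcal D_{d+1}$. Therefore
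$$\operatorname{Hom}(H,R)=0. \tag{6.2}$$
This proves (R1).

To prove (R2), fix $\psi:A^\circ\to R$ and $i\in I$. Put $\ell(\beta)=\psi(\beta^\circ(w_i))$. For every branch $\eta$,
$$\psi\iota^\circ_{\eta,i}:K\to R\quad\text{extends}\quad\ell g_\eta:F\to R. \tag{6.3}$$

### Step 1. A small exceptional set

For $X\subseteq\chi$ and $J\subseteq I$, put
$$B_{X,J}=\mathbb Ze\oplus(V_X\otimes W_J),\qquad A_{X,J}=B_{X,J}+\sum_{\operatorname{ran}\zeta\subseteq X,\ j\in J}\iota_{\zeta,j}K.$$

Call $X$ *closed* if $\operatorname{supp}\beta_\delta\subseteq X$ whenever $\delta\in S$ and $\sup(X\cap\delta)=\delta$. A small set has at most $\mu$ such limit points. Adding the required supports $\omega_1$ times shows that every small set lies in a small closed set.

For each $t\in T$, choose a small $X_t\subseteq\chi$ and a small invariant $J_t\subseteq I$ with $\ell(V_t)\subseteq k(A_{X_t,J_t})$. For $\gamma\in S$, choose a small closed $Y_\gamma\supseteq\bigcup_nX_{\eta_\gamma\restriction n}$. Put
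$$Z_\gamma=Y_\gamma\sqcup\bigcup_nJ_{\eta_\gamma\restriction n}\subseteq\chi\sqcup I.$$

There is a small set $Z^*=X^*\sqcup J^*$ such that
$$\{\gamma\in S:Z_\gamma\cap Z\subseteq Z^*\}\text{ is stationary for every small }Z\subseteq\chi\sqcup I. \tag{6.4}$$
Otherwise we could recursively choose $\mu^+$ pairwise disjoint small sets, each meeting $Z_\gamma$ for all but nonstationarily many $\gamma\in S$. Since $\mu^+<\chi$, some small set $Z_\gamma$ would meet all of them, which is impossible.

Enlarging $Z^*$, assume that $X^*$ is closed and $J^*$ is invariant. Put $A^*=A_{X^*,J^*}$ and $k^*=k(A^*)$. The telescopes used in $A^*$ are attached inside $B_{X^*,J^*}$, and there are at most $\mu^{\aleph_0}$ of them. Thus
$$A^*\cap B=B_{X^*,J^*},\qquad |k^*|\le2^\mu. \tag{6.5}$$

### Step 2. Locating the image of a label

Call a label *generic* if it has the form $\beta=x+\beta'$, where $x\in\mathcal X\setminus V_{X^*}$ and $\beta'$ does not involve $x$. We show that
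$$\ell(\beta)\in k\big(A^*+\beta(W)\big)\quad\text{for generic }\beta. \tag{6.6}$$
Fix such $\beta$ and $x$, say $x\in V_{t_0}$.

**Claim.** *For each small $Z\subseteq\chi\sqcup I$ there are small $X,J$, with $(X\sqcup J)\cap Z\subseteq Z^*$ and $x\notin V_X$, such that $U=A_{X,J}+\beta(W)$ satisfies*
$$U\cap B=B_{X,J}\oplus\beta(W)\qquad\text{and}\qquad\ell(\beta)\in k(U).$$

*Proof.* Enlarge $Z$ to contain the entries of $t_0$. Apply Lemma 6.2 to the stationary set in (6.4). Choose $\delta\in S$ in the resulting club so that $\beta_\delta=\beta$ and $X_t\subseteq\delta$ for all $t\in T_\delta$. This is possible because the last condition also holds on a club.

Take $\eta$ and $X$ as in (6.1), and put $J=\bigcup_nJ_{\eta\restriction n}$. The set $J$ is invariant, and (6.1) gives:

- $X_{\eta\restriction n}\subseteq X$ for every $n$;
- $(X\sqcup J)\cap Z\subseteq Z^*$, and hence $x\notin V_X$;
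- $\operatorname{supp}\beta_{\delta'}\subseteq X$ whenever $\delta'\in S\cap\delta$ and $\sup(X\cap\delta')=\delta'$.

For the last point, use $\alpha=\delta'$ in (6.1), the closedness of $Y_\gamma$, and $\operatorname{supp}\beta_{\delta'}\subseteq\delta'$.

A branch in $X$ has supremum either $\delta$ or one of these ordinals $\delta'$. So every telescope used in $A_{X,J}$ is attached inside $U_0=B_{X,J}\oplus\beta(W)$. It follows that $U\cap B=U_0$, and that $A/U$ is obtained by attaching the remaining telescopes to $B/U_0$.

We check that this is again an amalgam. Replacing each $x\otimes w_j$ by $\beta(w_j)$ gives another basis of $B$. Hence $B=U_0\oplus B'$, where $B'$ is spanned by the basis elements $x'\otimes w_j\notin B_{X,J}$ with $x'\ne x$. Give $B/U_0\cong B'$ the blocks $B'\cap(V_t\otimes w_j)$. The image of each old block lies in a finite sum of new blocks. A remaining pair $(\zeta,j)$ has $j\notin J$ or $\operatorname{ran}\zeta\not\subseteq X$, so $V_{\zeta\restriction n}\otimes w_j\subseteq B'$ for all large $n$. Thus the three conditions hold.

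Consequently $A/U$ is $\kappa$-free and, by Lemma 5.4, lies in $\mathcal D_{d+1}$. By Lemmas 2.1, 2.2 and 5.2, the same is true of $R/N(U)$.

For every $n$ we have $\ell(V_{\eta\restriction n})\subseteq R\cap k(U)=N(U)$. By (6.3), the map $K\to R/N(U)$ induced by $\psi\iota^\circ_{\eta,i}$ kills $F^+$. It factors through $H$, so it is zero by (5.1). Evaluating at $h^{(0)}$ gives $\ell(\beta)\in N(U)$. ∎

Apply the claim once to obtain $X,J,U$. Apply it again with $Z=X\sqcup J$ to obtain $X',J',U'$. Then $X\cap X'\subseteq X^*$ and $J\cap J'\subseteq J^*$.

Let $u\in U\cap U'$. Its image in the direct sum $A/B$ involves only telescopes used in both groups. After subtracting an element of $A_{X\cap X',J\cap J'}\subseteq U\cap U'\cap A^*$, we may assume that $u\in B$. Then
$$u=b+\beta(w)=b'+\beta(w'),\qquad b\in B_{X,J},\quad b'\in B_{X',J'}.$$
Comparing components in $x\otimes W$ gives $w=w'$, so $b=b'\in B_{X^*,J^*}$. Thus $U\cap U'\subseteq A^*+\beta(W)$. Now (2.1) proves (6.6).

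### Step 3. The linear part

Let $\beta$ be generic. Choose $y\in\mathcal X\setminus V_{X^*}$ not involved in $\beta$. The labels $y$ and $\beta+y$ are also generic. By (6.5), the elements $a_j=\beta(w_j)$ and $b_j=y\otimes w_j$ $(j\in I)$ are linearly independent modulo $A^*$. They are therefore algebraically independent over $k^*$.

By (6.6), the equation $\ell(\beta)+\ell(y)=\ell(\beta+y)$ has the form
$$f(\bar a)+g(\bar b)=q(\bar a+\bar b),$$
where $f,g,q$ are rational functions over $k^*$ in finitely many variables. Differentiating with respect to $a_j$ and to $b_j$ gives $\partial_jf(\bar a)=\partial_jg(\bar b)$. This common value lies in $k^*(\bar a)\cap k^*(\bar b)=k^*$. So $f$ and $g$ are affine with the same linear part. That is, there is $\rho\in k^*\otimes W$ with
$$\ell(\beta)-\beta(\rho)\in k^*,\qquad\ell(y)-y(\rho)\in k^*.$$

Either condition determines $\rho$. Any two generic labels admit a common choice of $y$, so $\rho$ does not depend on $\beta$. Every label is a difference of two generic labels. Hence
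$$s(\beta)=\ell(\beta)-\beta(\rho)$$
defines a homomorphism $s:\Lambda\to k^*$.

### Step 4. The constant term vanishes

Call the map $sg_\eta|_{F^+}:F^+\to k^*$ the *colour* of the branch $\eta$. By (6.5), there are at most $2^\mu<\chi$ colours. So the branches $\eta_\gamma$ have one fixed colour for all $\gamma$ in some stationary set $S'$.

The restriction of a colour to $F_{n+1}$ depends only on $\eta{\restriction}n$. By Lemma 6.2, with all $Y_\gamma$ empty, every $\delta\in S$ in a certain club is the supremum of a branch of the fixed colour. Each label is therefore $\beta_{\sup\eta}$ for some branch $\eta$ of this colour.

Write $\rho=\sum_jr_j\otimes w_j$, and choose an integer $m>0$ with all $mr_j\in R$. Define
$$\varphi_\eta=m\,\psi\iota^\circ_{\eta,i}-\sum_jmr_j\,\iota_{\eta,j}:K\to R.$$
By (6.3), $\varphi_\eta|_F=m\,sg_\eta$. If $\eta$ and $\eta'$ have the same colour, then $\varphi_\eta-\varphi_{\eta'}$ factors through $K/F^+\cong H$. It is zero by (6.2). Evaluating at $h^{(0)}$ gives $s(\beta_{\sup\eta})=s(\beta_{\sup\eta'})$.

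Thus the homomorphism $s$ is constant on $\Lambda$, so $s=0$. This proves (R2) and Theorem 6.1. ∎

## 7. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* For (1)⇒(5), apply Proposition 5.3 with $n=1$, then Theorem 6.1 and Proposition 3.2. The bound on $\lambda$ follows from $|H|\le2^{|L|}$. Clearly (5) implies (3) and (4).

A noncyclic group with a nonzero homomorphism to $\mathbb Z$ has the form $\mathbb Za\oplus C$ with $C\neq0$. If the group is torsion-free, $1\oplus(-1)$ is a nonscalar automorphism fixing the pure element $a$. So each of (3) and (4) implies (2).

Finally, let $G$ be as in (2), and let $a\in G$ be pure. The quotient $G/\mathbb Za$ is $\kappa$-free, and $0\to\mathbb Za\to G\to G/\mathbb Za\to0$ does not split. This gives (1). ∎

*Proof of Corollary C.* The first and last assertions follow from Theorem B and Shelah's theorem.

For the middle assertion, Theorem A and the preceding argument give a group $L\in\mathcal D_1$ of size ℵ₁ with $\operatorname{Ext}(L,\mathbb Z)\ne0$. Suppose $\mathcal D_n$ contains such a group of size $<\beth_\omega$. Apply Proposition 5.3 and Theorem 6.1 with $\kappa=\aleph_1$. They give the groups $A$ of Proposition 3.2 in $\mathcal D_{n+1}$, for every $\lambda$ above some cardinal $<\beth_\omega$. These groups are $\aleph_{n+1}$-free by Lemma 5.1(b), so Proposition 3.2 gives the desired conclusion for $\aleph_{n+1}$. Taking one such $A$ of size $<\beth_\omega$, the quotient $A/\mathbb Ze$ continues the induction. ∎
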